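\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\jj}{\mathbf{j}}

\begin{document}
\title[Chains of noncrossing partitions]{A short proof of the recursion for chains of noncrossing partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of Reading's recursion for rank-selected chains in the noncrossing partition lattice of a finite Coxeter group.
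The proof needs only linear algebra and the first properties of simple roots and the fundamental chamber.
Its main step replaces Steinberg's analysis of the Coxeter plane by one observation: a power of a Coxeter element that fixes a fundamental weight also fixes the neighboring fundamental weights.
We also derive the recursion for reducible groups and for $m$-divisible noncrossing partitions.
\end{abstract}

\maketitle

\section{Introduction}
Every finite Coxeter group $W$ has a lattice $L_W$ of noncrossing partitions \cite{Bessis,BWKpi}, which for the symmetric group is the lattice of Kreweras~\cite{Kreweras}.
Reading~\cite{Reading} showed that many chain counts in $L_W$ reduce to chain counts for the maximal parabolic subgroups of~$W$.
The purpose of this paper is to give a simpler proof of his theorem.

Let $S$ be the set of simple reflections, let $n=|S|$, and let $h$ be the order of a Coxeter element.
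Write $W_{\br{s}}$ for the subgroup generated by $S\setminus\{s\}$.
Given nonnegative integers $\jj=(j_1,\ldots,j_{k+1})$ with sum $n$, write $\C_\jj(W)$ for the number of multichains $x_1\le\cdots\le x_k$ in $L_W$ in which each $x_q$ has rank $j_1+\cdots+j_q$.
(For the trivial group and the empty sequence, this number is~$1$.)
The following is \cite[Theorem~1.1]{Reading}.

\begin{theorem}\label{main}
Let $(W,S)$ be a finite irreducible Coxeter system.
Suppose that $j_i=1$, and let $\jj'$ be $\jj$ with its $i$th entry removed.
Then
\[\C_\jj(W)\,=\,\frac h2\,\sum_{s\in S}\C_{\jj'}(W_{\br{s}}).\]
\end{theorem}

The proof in~\cite{Reading} quotes two substantial results.
The first is Steinberg's description~\cite{Steinberg} of the orbits of reflections under the dihedral group attached to a bipartite Coxeter element.
This description comes from the eigenvector analysis that produces the Coxeter plane, and it involves orbits of two sizes, which are counted separately.
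The second is Brady and Watt's description \cite{BWorth,BWKpi} of the order on $L_W$ by fixed spaces.

For maximal chains, the recursion goes back to Deligne~\cite{Deligne}; see~\cite{CD} for the history.
Later treatments of that case also distinguish two kinds of orbits.
Josuat-Verg\`es~\cite{JV} refines the recursion using a variant of Steinberg's result.
Obaid, Nauman, Al~Shammakh, Fakieh and Ringel~\cite{ONSFR} derive it for Weyl groups from the known lengths of Auslander--Reiten orbits, with cases according to the Dynkin type.

The proof in Section~\ref{proof} uses neither Steinberg's result nor Brady and Watt's.
We sum over roots instead of reflections.
This accounts for the factor $\frac12$ and leaves only one kind of orbit, because a Coxeter element has $n$ orbits on the roots, all of size~$h$.
That statement is classical.
It goes back to Kostant~\cite{Kostant} and Steinberg, and for Weyl groups it is \cite[Proposition~VI.1.33]{Bourbaki}.
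However, its usual uniform proof again depends on the Coxeter plane (see \cite[Section~1]{RS}), so quoting it would only move the difficulty elsewhere.
We prove it directly, in three short paragraphs.
The theorem then follows from a dimension count and the deletion of one factor from a product.

Section~\ref{app} records some special cases and treats reducible groups.
Section~\ref{m sec} deduces the $m$-divisible version of the theorem.

\section{Proof of the main theorem}\label{proof}
We begin by listing the background that will be used.
We then find the orbits of a Coxeter element on the roots, translate chains into factorizations, and prove Theorem~\ref{main}.
The group $W$ may be reducible unless we say otherwise.

Realize $W$ as a reflection group in an $n$-dimensional Euclidean space $V$, with set of reflections~$T$.
Scale the root system $\Phi$ so that $(\beta,\beta)=2$ for each root $\beta$.
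The reflection associated to $\beta$ is then $t_\beta v=v-(v,\beta)\beta$.
Let $\alpha_1,\ldots,\alpha_n$ be the simple roots and $s_1,\ldots,s_n$ the simple reflections, in any order.
A vector $v$ is \emph{dominant} if $(v,\alpha_a)\ge0$ for all $a$.
We use the following facts, found in \cite[Sections 1.3, 1.4, 1.12 and~1.14]{Humphreys} respectively.
\begin{enumerate}
\item[(A)] The simple roots are a basis of $V$, and each root is positive or negative.
For $a\ne b$ we have $(\alpha_a,\alpha_b)\le0$.
(The inequality is strict exactly when $a$ and $b$ are neighbors in the Coxeter diagram.)
\item[(B)] The only positive root that $s_a$ sends to a negative root is $\alpha_a$.
\item[(C)] If $w\in W$ and both $v$ and $wv$ are dominant, then $wv=v$, and $w$ is a product of simple reflections that fix $v$.
\item[(D)] The map $\beta\mapsto t_\beta$ is two-to-one from $\Phi$ onto $T$, the set of all elements of $W$ that act as reflections.
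\end{enumerate}

Let $\ell_T(w)$ be the least number of reflections with product $w$, and write $u\le w$ when $\ell_T(u)+\ell_T(u^{-1}w)=\ell_T(w)$.
Fix the Coxeter element $c=s_1\cdots s_n$.
By definition, $L_W$ is the interval $[1,c]$, ranked by $\ell_T$.
As is implicit in the statement of Theorem~\ref{main}, the choice of $c$ is immaterial, since all Coxeter elements are conjugate \cite[Section~3.16]{Humphreys}.

The \emph{fundamental weights} $\omega_1,\ldots,\omega_n$ are the basis dual to the simple roots.
Thus $s_a\omega_a=\omega_a-\alpha_a$, and $s_a$ fixes $\omega_b$ for $b\neq a$.
Set
\[p_a=s_1\cdots s_{a-1}\qquad\text{and}\qquad\beta_a=p_a\alpha_a.\]
Then
\begin{equation}\label{prefix}
p_a\omega_b=\omega_b\ \text{ if }b\ge a,\qquad\quad p_a\omega_b=c\,\omega_b\ \text{ if }b<a.
\end{equation}
Subtracting and adding the equations $\omega_a=p_a\omega_a$ and $c\,\omega_a=p_a(\omega_a-\alpha_a)$ gives
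\begin{align}
(1-c)\,\omega_a&=\beta_a,\label{minus}\\
(1+c)\,\omega_a&=p_a(2\omega_a-\alpha_a).\label{plus}
\end{align}
Since $\beta_a-\alpha_a$ is in the span of $\alpha_1,\ldots,\alpha_{a-1}$, the $\beta_a$ form a basis of $V$.
So Equation~\eqref{minus} shows that $1-c$ is invertible.

\begin{proposition}\label{orbits}
If $W$ is irreducible, then the roots $c^d\beta_a$ with $0\le d<h$ and $1\le a\le n$ are distinct and exhaust $\Phi$.
\end{proposition}
\begin{proof}
The sum of a $c$-orbit of roots is fixed by $c$, so it is zero.
The orbit therefore contains roots of both signs, and hence a positive root $\gamma$ such that $c^{-1}\gamma=s_n\cdots s_1\gamma$ is negative.
Take the least $a$ for which $s_a\cdots s_1\gamma$ is negative.
By~(B), we have $s_{a-1}\cdots s_1\gamma=\alpha_a$, that is, $\gamma=\beta_a$.
Thus the listed roots exhaust~$\Phi$.

Now let $g$ be a power of $c$ with $g\beta_a=\beta_{a'}$.
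Canceling $1-c$ in Equation~\eqref{minus} gives $g\omega_a=\omega_{a'}$, so $a=a'$ by~(C).
It remains to show that $g=1$.
The diagram is connected and the fundamental weights span $V$, so it is enough to show that whenever $g$ fixes $\omega_a$, it fixes $\omega_b$ for each neighbor $b$ of~$a$.

The vector $v=2\omega_a-\alpha_a$ has $(v,\alpha_a)=0$ and $(v,\alpha_e)=-(\alpha_a,\alpha_e)$ for $e\ne a$.
By~(A), it is dominant and is not fixed by $s_b$.
Since $g$ commutes with $c$, it fixes $(1+c)\omega_a=p_av$.
By~(C), the element $p_a^{-1}gp_a$ is a product of simple reflections other than $s_b$, so it fixes~$\omega_b$.
Thus $g$ fixes $p_a\omega_b$, which is $\omega_b$ or $c\,\omega_b$ by Equation~\eqref{prefix}.
Either way, $g$ fixes~$\omega_b$.
\end{proof}

For $w\in W$ and any sequence $\jj=(j_1,\ldots,j_r)$ of nonnegative integers, let $\F_\jj(w)$ be the number of tuples $(u_1,\ldots,u_r)$ in $W$ such that $u_1\cdots u_r=w$ and each $u_q$ can be written as a product of $j_q$ reflections.
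No minimality is required.
Since $T$ is closed under conjugation, $\F_\jj$ is constant on conjugacy classes.

\begin{lemma}\label{chains}
If $\jj$ has sum $n$, then $\F_\jj(c)=\C_\jj(W)$.
\end{lemma}
\begin{proof}
Fewer than $n$ reflections have a common nonzero fixed vector, and $c$ fixes no nonzero vector, so $\ell_T(c)=n$.
Given a tuple counted by $\F_\jj(c)$, write each $u_q$ as a word of $j_q$ reflections.
The concatenation is a shortest word for $c$, so the partial products $x_q=u_1\cdots u_q$ form a multichain counted by $\C_\jj(W)$.
The inverse map is $u_q=x_{q-1}^{-1}x_q$, where $x_0=1$ and $x_{k+1}=c$.
\end{proof}

\begin{lemma}\label{parabolic}
If $\jj'$ has sum $n-1$, then $\F_{\jj'}(t_{\beta_a}c)=\C_{\jj'}(W_{\br{s_a}})$.
\end{lemma}
\begin{proof}
The element $t_{\beta_a}c=p_as_ap_a^{-1}c=s_1\cdots s_{a-1}s_{a+1}\cdots s_n$ is a Coxeter element of $W_{\br{s_a}}$.
Suppose it equals $t_1\cdots t_{n-1}$ with each $t_q\in T$.
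These $n-1$ reflections fix a common vector $v\ne0$.
Then $cv=t_{\beta_a}v$, so $(1-c)v$ is a multiple of $\beta_a$, and $v$ is a multiple of $\omega_a$ by Equation~\eqref{minus}.
Each $t_q$ therefore fixes $\omega_a$, and lies in $W_{\br{s_a}}$ by~(C).
Hence $\F_{\jj'}(t_{\beta_a}c)$ has the same value in $W$ as in $W_{\br{s_a}}$.
Now apply Lemma~\ref{chains} to $W_{\br{s_a}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In a tuple counted by $\F_\jj(c)$, the entry $u_i$ is a reflection.
Put $x=u_1\cdots u_{i-1}$ and $t=xu_ix^{-1}$.
Deleting $u_i$ leaves a tuple counted by $\F_{\jj'}(tc)$.
Conversely, given any $t\in T$ and any tuple counted by $\F_{\jj'}(tc)$, we undo the deletion by inserting $x^{-1}tx$ in position~$i$.
So $\F_\jj(c)=\sum_{t\in T}\F_{\jj'}(tc)$.

If $\beta=c^d\beta_a$, then $t_\beta c=c^d(t_{\beta_a}c)c^{-d}$.
Using in turn Lemma~\ref{chains} with~(D), Proposition~\ref{orbits} and Lemma~\ref{parabolic}, we obtain
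\[\C_\jj(W)\,=\,\frac12\sum_{\beta\in\Phi}\F_{\jj'}(t_\beta c)\,=\,\frac h2\sum_{a=1}^n\F_{\jj'}(t_{\beta_a}c)\,=\,\frac h2\sum_{s\in S}\C_{\jj'}(W_{\br{s}}).\qedhere\]
\end{proof}

\begin{example}
In type $A_n$, take $\alpha_a=e_a-e_{a+1}$.
Then $\beta_a=e_1-e_{a+1}$, and its orbit consists of the $h=n+1$ roots $e_q-e_{q+a}$, with indices modulo $h$.
The two roots of a transposition lie in the orbits numbered $a$ and $h-a$, for some $a$.
Orbits of reflections thus have size $h/2$ or $h$ according to whether or not $a=h-a$.
The sum over roots does not need this distinction.
\end{example}

\begin{remark}\label{credit}
Several ingredients above are standard.
The plan of rotating by $c$ to reach a parabolic subgroup is that of Deligne and Reading.
The first paragraph of the proof of Proposition~\ref{orbits} is the classical argument (cf.\ \cite{Bourbaki,Kostant}).
Yang and Zelevinsky study $c$-orbits of fundamental weights by means of Equation~\eqref{minus}, which is in \cite[Lemma~2.1]{YZ}, but they quote the orbit structure from~\cite{Bourbaki}.
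Equation~\eqref{plus} is a form of the mesh relation of Auslander--Reiten theory, and can be seen in the exchange relations of \cite[Theorem~1.5]{YZ}.
Lemma~\ref{chains} is the usual encoding by delta sequences~\cite{Armstrong}, the dimension count is the easy half of Carter's lemma~\cite{Carter}, and extracting $t$ is a Hurwitz move.
The step that we have not found elsewhere is the use of Equation~\eqref{plus} and~(C) to show that every orbit has size~$h$.
\end{remark}

\section{Applications of the main theorem}\label{app}

\subsection*{Reflections and saturated chains}
The formula $|T|=nh/2$ was not assumed above, and it follows at once from Proposition~\ref{orbits}.
Next, let $\SC_k(W)$ be the number of saturated chains with $k$ cover relations in $L_W$.
For $W$ irreducible and $k\ge1$, summing Theorem~\ref{main} over the sequences $(r,1,\ldots,1,n-k-r)$ recovers Reading's recursion
\[\SC_k(W)\,=\,\frac h2\,\sum_{s\in S}\SC_{k-1}(W_{\br{s}}).\]
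The case $k=1$ counts edges and the case $k=n$ counts maximal chains.
Chapuy and Douvropoulos~\cite{CD} solved the latter recursion uniformly, obtaining $n!\,h^n/|W|$.

\subsection*{Reducible groups}
Let $h_s$ be the Coxeter number of the irreducible component containing $s$.
The following extension is credited to Stembridge in~\cite{Reading}.

\begin{cor}
If $(W,S)$ is any finite Coxeter system and $j_i=1$, then
\[\C_\jj(W)\,=\,\frac12\,\sum_{s\in S}h_s\,\C_{\jj'}(W_{\br{s}}).\]
\end{cor}
\begin{proof}
On the roots of each component, $c$ acts as a Coxeter element of that component, and $\beta_a$ is unchanged if it is computed within its own component.
By Proposition~\ref{orbits}, the $\beta_a$ represent the $c$-orbits in $\Phi$ once each, and the orbit of $\beta_a$ has size~$h_{s_a}$.
The rest of the proof of Theorem~\ref{main} did not use irreducibility.
\end{proof}

\section{$m$-Divisible noncrossing partitions}\label{m sec}
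An $m$-divisible version of Theorem~\ref{main} is stated in \cite[Theorem~4.1]{Reading}, where a proof by a second dihedral action is indicated.
Here we deduce it from Theorem~\ref{main}.

Armstrong's poset $L_W^{(m)}$ consists of the tuples $\delta=(\delta_0,\ldots,\delta_m)$ with product $c$ and $\sum_p\ell_T(\delta_p)=n$; see~\cite{Armstrong}.
It is ordered by comparing the entries $\delta_1,\ldots,\delta_m$ componentwise, and $\delta$ has rank $n-\ell_T(\delta_0)$.
Define $\C^{(m)}_\jj(W)$ in the same way as $\C_\jj(W)$, with $L_W^{(m)}$ in place of $L_W$.

\begin{cor}\label{m cor}
If $(W,S)$ is a finite irreducible Coxeter system and $j_i=1$ with $i\le k$, then
\[\C^{(m)}_\jj(W)\,=\,\frac{mh}2\,\sum_{s\in S}\C^{(m)}_{\jj'}(W_{\br{s}}).\]
\end{cor}
\begin{proof}
Given a multichain $\delta^1\le\cdots\le\delta^k$ counted by $\C_\jj^{(m)}(W)$, put $\delta_p^0=1$ and $u_{pq}=(\delta_p^{q-1})^{-1}\delta_p^q$ for $1\le p\le m$ and $1\le q\le k$.
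Then
\[c=\delta_0^k\,(u_{11}\cdots u_{1k})\cdots(u_{m1}\cdots u_{mk}),\]
with $\ell_T(\delta_0^k)=j_{k+1}$ and $\sum_p\ell_T(u_{pq})=j_q$.
Conversely, given such a factorization, put $\delta_p^q=u_{p1}\cdots u_{pq}$ for $p\ge1$, and define $\delta_0^q$ by $\delta^q_0\cdots\delta^q_m=c$.
Deleting a letter from a word in $T$ multiplies its product on the left by a reflection, so $\delta_0^q$ is a product of $j_{q+1}+\cdots+j_{k+1}$ reflections.
Since $\ell_T(c)=n$, the $\delta^q$ lie in $L_W^{(m)}$ and form a multichain with the required ranks.
Thus, for any finite $W$, Lemma~\ref{chains} gives
\[\C_\jj^{(m)}(W)=\sum_M\C_{(j_{k+1},M)}(W),\]
where $M$ runs over the $m\times k$ matrices of nonnegative integers with column sums $j_1,\ldots,j_k$, each read row by row as a sequence.

Column $i$ of $M$ has a single nonzero entry, equal to $1$.
Apply Theorem~\ref{main} at that entry, and discard the zeros of the column, which correspond to identity factors.
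Each of the $m$ choices for column $i$ contributes $\frac h2\sum_{s}\C^{(m)}_{\jj'}(W_{\br{s}})$.
\end{proof}

\begin{remark}
The condition $i\le k$ does not appear in \cite[Theorem~4.1]{Reading}, but it is needed when $m>1$.
For $W=A_2$, $\jj=(1,0,1)$ and $i=3$, the two sides would be $3m$ and $3m^2$.
When $j_{k+1}=1$, applying Theorem~\ref{main} at the first entry of $(j_{k+1},M)$ gives instead
\[\C^{(m)}_{(j_1,\ldots,j_k,1)}(W)\,=\,\frac h2\,\sum_{s\in S}\C^{(m)}_{(j_1,\ldots,j_k,0)}(W_{\br{s}}).\]
\end{remark}

\end{document}
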